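\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\Y}{\mathcal Y}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\Av}{Av}

\title{Tight Regret Bounds for Online Network-Caching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online caching of inelastic contents in a bipartite network with $n$ users and $m$ caches of capacity $C$, over $T$ slots. Even for regular networks, the known upper and lower regret bounds differ by a polynomial factor. We close this gap. If every user reaches $\Delta$ caches and the library has at least $2\Delta C$ files, the minimax regret is $\Theta(n\min\{T,\sqrt{\Delta CT}\})$, for every topology and horizon, with or without coding. For an arbitrary network with user degrees $\Delta_i$, put $\kappa_i=\min\{\Delta_iC,T\}$. Up to an absolute constant, the minimax regret lies between $(T\sum_{i,i'}\min\{\kappa_i,\kappa_{i'}\})^{1/2}$ and $\sum_i\sqrt{\kappa_iT}$. These expressions differ by a factor of at most $(1+\frac14\ln\max_i\Delta_i)^{1/2}$. We prove that both are attained, up to absolute constants, for every distribution of user degrees.
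\end{abstract}

\section{Introduction and Related work}

A content distribution network keeps copies of files near its users. In the bipartite model of \cite{femto}, each user reaches several caches, and each cache serves several users. Since demand is hard to model, Paschos et al.\ \cite{paschos} proposed measuring a caching policy by its regret on adversarial requests, and analyzed a gradient-based coded policy. For one cache of capacity $C$ and a long horizon $T$, the optimal regret has order $\sqrt{CT}$, with or without coding \cite{paschos,bbs,salem}.

Networks are harder when the contents are \emph{inelastic}, that is, when a second copy of a file is worthless to a user. Suppose that there are $n$ users and $m$ caches, each cache serving $d$ users. Bhattacharjee, Banerjee and Sinha \cite{bbs} gave a lower bound with leading term $d\sqrt{mCT/2\pi}$, for libraries of at least $2mC$ files, and an upper bound of $dm\sqrt{2CT}$ for coded caching. They posed the $\sqrt m$ gap as an open problem.

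The strongest subsequent bounds that we know of are due to Paria and Sinha \cite{lead}. Their uncoded \textsf{LeadCache} policy has regret $\tilde O(n^{3/4}d^{1/4}\sqrt{mCT})$, where $\tilde O$ hides logarithms of the library size. By graph coloring, they also raised the lower bound for regular networks to order $\max\{\sqrt n,d\}\sqrt{mCT}$. This leaves a gap as large as $\tilde O(n^{3/8})$. Later work on networks, such as \cite{mhaisen,subm}, concentrates on predictions and on efficient policies with approximate regret guarantees.

This leaves two questions.

\smallskip\noindent
\textbf{Question 1.} What is the order of the minimax regret in a regular network, and does it depend on the wiring or on the use of coding?

\smallskip\noindent
\textbf{Question 2.} In an arbitrary network, to what extent do the degrees determine the minimax regret?

\paragraph{Our contributions:} We answer both questions, for coded and uncoded caching and for every $T\ge1$.

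\paragraph{(1) Bounds for every network:} Theorems \ref{th:up} and \ref{th:low} place the minimax regret between two explicit functions of the user degrees, whose ratio is at most of order the square root of a logarithm. The upper bound is independent of the library size. The lower bound needs only twice as many files as the best-connected user can reach.

\paragraph{(2) The minimax rate for regular networks:} When the user degrees are comparable, the bounds match (Corollary \ref{cor:reg}). For long horizons the rate is $\sqrt{ndmCT}$. For example, let $n=m$ and let all degrees equal $\sqrt n$. The earlier bounds place the coefficient of $\sqrt{CT}$ between $n$ and $\tilde O(n^{11/8})$. Its true order is $n^{5/4}$.

\paragraph{(3) Optimality for every degree distribution:} It is natural to conjecture that our upper bound is always tight. We disprove this. For every distribution of user degrees, one network attains the upper bound and another, with the same degrees on both sides, attains the lower bound (Theorem \ref{th:sym} and Corollary \ref{cor:ends}).

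\paragraph{(4) Proof techniques:} The policy in Theorem \ref{th:up} is a simple combination of known tools: gradient ascent \cite{zinkevich}, the virtual actions of \cite{lead}, and rounding in expectation as in \cite{salem}. Most of the work lies in the other two theorems. For the converse we pair up files, as in the super-bin argument of \cite{bbs}. We then give each user its own request distribution, chosen so that a suitable configuration is exactly optimal, and correlate the users by min-wise hashing \cite{broder}. Theorem \ref{th:sym} uses sequential Rademacher complexity \cite{rst} and an almost-orthogonality estimate between users of different degrees.

\section{Caching in a Content Distribution Network}

\subsection{System Model}

A set $\I$ of $n$ users and a set $\J$ of $m$ caches form a bipartite graph. User $i$ is connected to the set $\partial i$ of caches and has degree $\Delta_i=|\partial i|\ge1$. The largest and smallest user degrees are $\Delta$ and $\delta$. The network is \emph{right $d$-regular} if every cache has $d$ users.

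The library has $N$ files, and each cache has integer capacity $C\ge1$. The set of \emph{coded} configurations is
\[
\Y=\Big\{y\in[0,1]^{\J\times[N]}:\ \sum_f y^j_f\le C\ \text{ for all } j\Big\}.
\]
In the \emph{uncoded} model, $\Y$ consists of the binary points of this set. In slot $t$, a possibly randomized policy chooses $y_t\in\Y$ from the past requests. Then each user requests at most one file, as in \cite{lead}. The request $x^i_t\in\{0,1\}^N$ is a unit vector or zero.\footnote{Zero requests are used only in Section \ref{pf:coded}. Thus Theorem \ref{th:low}(b), the uncoded case of Theorem \ref{th:low}(a), and Corollary \ref{cor:ends} also hold when every user must request a file in every slot.}

\subsection{Reward and Regret}

The amount of file $f$ available to user $i$, and the one-slot reward, are
\[
z^i_f(y)=\min\Big\{1,\sum_{j\in\partial i}y^j_f\Big\},
\qquad q(x,y)=\sum_i x^i\cdot z^i(y).
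\]
In each model the benchmark uses the same set $\Y$ as the policy. The minimax regret is
\[
R_T^*=\inf_\pi\ \sup_{x_1,\dots,x_T}\Big(\max_{y\in\Y}\sum_{t=1}^Tq(x_t,y)-\E\sum_{t=1}^Tq(x_t,y_t)\Big).
\]
\emph{All the results in this section hold in both models.}

Let $K_i=C\Delta_i$ be the storage within reach of user $i$, so that $\sum_fz^i_f(y)\le K_i$. Put $K=C\Delta$ and $\kappa_i=\min\{K_i,T\}$, and define
\[
\Lambda=\Big(T\sum_{i,i'\in\I}\min\{\kappa_i,\kappa_{i'}\}\Big)^{1/2},
\qquad
\Psi=\sum_{i\in\I}\sqrt{\kappa_iT}.
\]
Replacing the minimum in $\Lambda$ by the geometric mean gives $\Psi$. In Section \ref{pf:norm} we check that
\begin{equation}\label{eq:window}
\Lambda\le\Psi\le\Lambda\sqrt{1+\tfrac14\ln(\Delta/\delta)}.
\end{equation}

\subsection{Achievability for Caching Networks}

Let $\I_0=\{i:K_i\le T\}$. Let $\mathcal Z$ be the convex hull of all vectors $(v^i)_{i\in\I_0}$ for which some $y\in\Y$ satisfies $0\le v^i\le z^i(y)$ for all $i\in\I_0$. Put $\eta_i=\sqrt{K_i/T}$ and $\|v\|_\eta^2=\sum_{i\in\I_0}\|v^i\|_2^2/\eta_i$. Starting from $v_1=0$, the policy performs two steps in slot $t$.
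\begin{enumerate}
\item Play a random $y_t\in\Y$ with $\E z^i(y_t)\ge v_t^i$ for all $i\in\I_0$. This is possible by the definition of $\mathcal Z$.
\item Let $v_{t+1}$ be the $\|\cdot\|_\eta$-projection of $(v_t^i+\eta_ix_t^i)_{i\in\I_0}$ onto $\mathcal Z$.
\end{enumerate}

\begin{framed}
\begin{theorem}[Achievability]\label{th:up}
For every network and all $N,T\ge1$, this policy has regret at most $\Psi$.
\end{theorem}
\end{framed}

The proof is in Section \ref{pf:up}. The policy is centralized. In the coded model, each step is a convex quadratic program of polynomial size. In the uncoded model we make no claim of efficiency; there the offline problem is already NP-hard \cite{femto}.

\subsection{Converse for Caching Networks}

Our lower bounds all come from the following lemma.

\begin{framed}
\begin{lemma}[Paired requests]\label{lem:pair}
Fix $M$ disjoint pairs of files $p=\{p^+,p^-\}$. For each user $i$, fix an integer $1\le r_i\le M$ and numbers $\mu_{ip}\in[0,1/r_i]$, at most $r_i$ of which are nonzero. Suppose that $y^\circ$ maximizes
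\[
F(y)=\frac12\sum_{i,p}\mu_{ip}\big(z^i_{p^+}(y)+z^i_{p^-}(y)\big)
\]
over $\Y$. Put $\alpha^p_i=\mu_{ip}|z^i_{p^+}(y^\circ)-z^i_{p^-}(y^\circ)|$. Then, for every $T\ge1$,
\[
\sqrt{27}\,R_T^*\ge\sum_p\Big(T\sum_{i,i'}\alpha_i^p\alpha_{i'}^p\min\{r_i,r_{i'},T\}\Big)^{1/2}.
\]
\end{lemma}
\end{framed}

\paragraph{Proof outline:} User $i$ asks for a file of pair $p$ with probability $\mu_{ip}$, so no policy beats $y^\circ$ in expectation. The benchmark may exchange the two files of any pair in hindsight. We correlate the users so that their gains from an exchange reinforce one another. See Section \ref{pf:pair}.

\begin{framed}
\begin{theorem}[Lower bound for inelastic contents]\label{th:low}
Consider any network and any $T\ge1$.
\begin{enumerate}
\item[(a)] If $N\ge2\Delta C$, then $R_T^*\ge\Lambda/208$. In the uncoded model, $R_T^*\ge\Lambda/14$.
\item[(b)] Let $\gamma$ be the largest ratio $\Delta_i/\Delta_{i'}$ over users $i,i'$ with $\partial i\cap\partial i'\ne\emptyset$. If $N\ge2mC$, then
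\[
R_T^*\ge\frac1{\sqrt{27}}\max\bigg\{\Lambda,\ \frac{\Psi}{\sqrt{1+\frac14\ln\gamma}}\bigg\}.
\]
\end{enumerate}
\end{theorem}
\end{framed}

\paragraph{Proof outline:} For (b), every cache owns $C$ pairs, and each user requests the pairs owned by its neighbors. With the smaller library of (a), a user may be unable to avoid seeing duplicate files. We therefore choose $y^\circ$ first, by maximizing an auxiliary objective, and then construct request probabilities for which it is optimal. See Sections \ref{pf:large}--\ref{pf:coded}.

\medskip
Some condition on $N$ is necessary. If $N\le\delta C$, storing a $1/\delta$ fraction of every file in every cache gives zero coded regret.

\subsection{Tightness}

Theorems \ref{th:up} and \ref{th:low}, together with \eqref{eq:window}, answer Question 1.

\begin{framed}
\begin{corollary}[Minimax rate]\label{cor:reg}
If $\Delta\le2\delta$ and $N\ge2\Delta C$, then for every $T\ge1$, with absolute constants,
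\[
R_T^*=\Theta\big(n\min\{T,\sqrt{\Delta CT}\}\big).
\]
\end{corollary}
\end{framed}

For a right $d$-regular network, $\sum_i\Delta_i=dm$, so Cauchy--Schwarz gives $\Psi\le\min\{nT,\sqrt{ndmCT}\}$. For any $d\le n\le dm$, connecting each cache to the next $d$ users in cyclic order gives $\Delta\le\delta+1$. Hence, for $N\ge2C\lceil dm/n\rceil$, the largest minimax regret among networks with parameters $(n,m,d)$ is
\[
\Theta\big(\min\{nT,\sqrt{ndmCT}\}\big).
\]

For Question 2, call a network \emph{symmetric} if, for each $D$, every $D$-element set of caches is the neighborhood of the same number of users.

\begin{framed}
\begin{theorem}[Symmetric networks]\label{th:sym}
For every symmetric network and all $N,T\ge1$, we have $R_T^*\le61\Lambda$.
\end{theorem}
\end{framed}

\paragraph{Proof outline:} Suppose that a file occupies a fraction $\rho$ of the caches. Its reward is almost linear for users of degree well below $1/\rho$, and is capped for users of much larger degree. The nonlinear part is thus concentrated on a few scales of degrees. We split the linear part into a diffuse term, which is concentrated in the same way, and a sparse term, for which different scales are almost orthogonal. See Section \ref{pf:sym}.

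\begin{framed}
\begin{corollary}[Both bounds are attained]\label{cor:ends}
Let $D_1,\dots,D_k$ be any positive integers, $m=\sum_aD_a$ and $d=m!$. There are two right $d$-regular networks $G,G'$ on $m$ caches, each having $d$ users of degree $D_a$ for every index $a$, such that for all $N\ge2mC$ and $T\ge1$,
\[
\Lambda/\sqrt{27}\le R_T^*(G)\le61\Lambda,
\qquad
\Psi/\sqrt{27}\le R_T^*(G')\le\Psi.
\]
\end{corollary}
\end{framed}

\begin{proof}
In $G$, spread the $d$ users of index $a$ evenly over all $D_a$-element sets of caches. This network is symmetric, and each cache has $\sum_adD_a/m=d$ users. Let $G'$ be the disjoint union, over $a$, of complete bipartite graphs with $d$ users and $D_a$ caches. It has $\gamma=1$. Apply Theorems \ref{th:up}, \ref{th:low}(b) and \ref{th:sym}.
\end{proof}

For example, let the list contain $2^{L-\ell}$ copies of $4^\ell$ for $0\le\ell<L$, and let $T\ge K$. Then
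\[
\Psi=dL2^L\sqrt{CT},\qquad
\Lambda^2=d^24^LCT\sum_{\ell,\ell'}2^{-|\ell-\ell'|}\le3Ld^24^LCT.
\]
So $\Psi/\Lambda\ge\sqrt{L/3}$, where $L=1+\log_4(\Delta/\delta)$. Thus the regrets of two networks with identical degree sequences can differ by the full factor in \eqref{eq:window}, up to a constant.

\section{Conclusion and future work}

When users have comparable degrees, the order of the minimax regret depends neither on the wiring nor on coding. For a general degree distribution, it ranges from $\Lambda$ to $\Psi$, and both ends occur. We leave three problems open. (1) Our results determine the regret of an individual irregular network only up to the factor in \eqref{eq:window}. By Corollary \ref{cor:ends}, a constant-factor formula must use more than the degrees. (2) We have not optimized the constants, and Theorem \ref{th:sym} does not give an explicit policy. (3) It would be useful to attain regret $O(\Psi)$ with a distributed policy.

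\section{Proof of the results}

\subsection{A seminorm, and proof of (\ref{eq:window})}\label{pf:norm}

For $a\in\mathbb R^\I$, define
\[
\|a\|_*^2=T\sum_{i,i'}a_ia_{i'}\min\{\kappa_i,\kappa_{i'}\}
=T\int_0^\infty\Big(\sum_{i:\kappa_i\ge v}a_i\Big)^2dv.
\]
This is a seminorm, it is monotone on nonnegative vectors, and $\|\one\|_*=\Lambda$.

Suppose that $a\ge0$ and that $\kappa_i\in[k,\theta k]$ whenever $a_i>0$. Let $h(v)=k^{-1/2}$ on $[0,k]$ and $h(v)=1/(2\sqrt v)$ on $(k,\theta k]$. Then $\int_0^{\kappa_i}h=\sqrt{\kappa_i}$ for these users, and $\int h^2=1+\frac14\ln\theta$. Cauchy--Schwarz gives
\begin{equation}\label{eq:compare}
\sum_ia_i\sqrt{\kappa_iT}\le\|a\|_*\sqrt{1+\tfrac14\ln\theta}.
\end{equation}
Truncation at $T$ does not increase the ratio of a larger number to a smaller one. Taking $a=\one$ and $\theta=\Delta/\delta$ therefore proves the second inequality in \eqref{eq:window}. The first is immediate.

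We record two more facts. If $r_i\ge K_i$ for all $i$, then Lemma \ref{lem:pair} and the triangle inequality give
\begin{equation}\label{eq:pair}
\sqrt{27}\,R_T^*\ge\sum_p\|\alpha^p\|_*\ge\|\alpha\|_*,
\qquad\text{where }\alpha=\sum_p\alpha^p.
\end{equation}
Next, put $\bar\kappa=\min\{K,T\}$ and $B=\sqrt{T\bar\kappa}\sum_iK_i/K$. For $\lambda\ge0$ we have $\|\lambda\|_*\le\sqrt{T\bar\kappa}\sum_i\lambda_i$. Also $K_i/K\le\kappa_i/\bar\kappa$ and $\kappa_i\kappa_{i'}/\bar\kappa\le\min\{\kappa_i,\kappa_{i'}\}$, so $B\le\Lambda$. Hence
\begin{equation}\label{eq:loss}
\lambda\ge0,\quad\sum_i\lambda_i\le c\sum_i\frac{K_i}K
\qquad\Longrightarrow\qquad\|\lambda\|_*\le cB\le c\Lambda.
\end{equation}

\subsection{Proof of Theorem \ref{th:up}}\label{pf:up}

Fix $y\in\Y$ and let $v=(z^i(y))_{i\in\I_0}\in\mathcal Z$. Projection does not increase the distance to $v$, so
\[
\|v_{t+1}-v\|_\eta^2\le\|v_t-v\|_\eta^2-2\sum_{i\in\I_0}x_t^i\cdot(v^i-v_t^i)+\sum_{i\in\I_0}\eta_i.
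\]
Sum over $t$, and use $v_1=0$ and $\|v^i\|_2^2\le\sum_fv^i_f\le K_i$. This yields
\[
\sum_t\sum_{i\in\I_0}x_t^i\cdot\big(z^i(y)-\E z^i(y_t)\big)
\le\frac12\sum_{i\in\I_0}\Big(\frac{K_i}{\eta_i}+T\eta_i\Big)=\sum_{i\in\I_0}\sqrt{K_iT}.
\]
Each remaining user contributes at most $T=\sqrt{\kappa_iT}$. \qed

\subsection{Proof of Lemma \ref{lem:pair}}\label{pf:pair}

\paragraph{The requests:} Give user $i$ a list $P_i$ of exactly $r_i$ pairs, including all those with $\mu_{ip}>0$. For each slot $t$ and pair $p$, draw a uniform $U_{tp}\in[0,1]$ and a uniform sign $\epsilon_{tp}$, all independently.

User $i$ selects the pair $p\in P_i$ with the smallest $U_{tp}$. It then makes a request with probability $r_i\mu_{ip}$, using an independent coin. If $\epsilon_{tp}=1$, it requests the file of $p$ on which $z^i(y^\circ)$ is larger, with ties resolved in favor of $p^+$. If $\epsilon_{tp}=-1$, it requests the other file.

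The slots are i.i.d., and user $i$ requests each file of $p$ with probability $\mu_{ip}/2$. Thus $\E q(x_t,y)=F(y)$ for every fixed $y$, and every policy has expected total reward at most $TF(y^\circ)$.

\paragraph{The benchmark:} Let $\chi_{tip}$ indicate that user $i$ requests a file of $p$ in slot $t$. These indicators are independent of the signs. Let $\bar z_{ip}$ and $c_{ip}$ be the average and the absolute difference of $z^i_{p^+}(y^\circ)$ and $z^i_{p^-}(y^\circ)$.

For $\sigma\in\{\pm1\}^M$, obtain $y^\sigma\in\Y$ from $y^\circ$ by exchanging $p^+$ and $p^-$ in all caches whenever $\sigma_p=-1$. Then
\[
q(x_t,y^\sigma)=\sum_{i,p}\chi_{tip}\big(\bar z_{ip}+\tfrac12\sigma_p\epsilon_{tp}c_{ip}\big).
\]
The terms $\chi_{tip}\bar z_{ip}$ have total expectation $F(y^\circ)$ per slot. Put $A_{tp}=\sum_ic_{ip}\chi_{tip}$. Maximizing over $\sigma$ gives
\begin{equation}\label{eq:walk}
R_T^*\ge\frac12\sum_p\E\Big|\sum_t\epsilon_{tp}A_{tp}\Big|
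\ge\frac1{\sqrt8}\sum_p\E\Big(\sum_tA_{tp}^2\Big)^{1/2}.
\end{equation}
The second step is Khintchine's inequality $\E|\sum_t\epsilon_ta_t|\ge\|a\|_2/\sqrt2$ \cite{szarek}.

Fix $p$. Conditionally on $(U_{tp})_{t\le T}$, the mean of $A_{tp}$ is $\sum_i\alpha_i^pr_i(1-U_{tp})^{r_i-1}$. Let $U_{(1)}\le\dots\le U_{(T)}$ be the order statistics of $T$ independent uniform variables, and set
\[
w_r(k)=\frac rT\,\E(1-U_{(k)})^{r-1},\qquad 1\le k\le T.
\]
Reorder the vector $(A_{tp})_t$ by increasing $U_{tp}$. This preserves its norm, and the reordered vector has mean $T\sum_i\alpha_i^pw_{r_i}$. By Jensen's inequality,
\[
R_T^*\ge\frac T{\sqrt8}\sum_p\Big\|\sum_i\alpha_i^pw_{r_i}\Big\|_2.
\]
The lemma follows once we show that
\begin{equation}\label{eq:gram}
w_r\cdot w_{r'}\ge\frac8{27}\cdot\frac{\min\{r,T\}}T\qquad\text{for }r\le r'.
\end{equation}

\paragraph{Proof of (\ref{eq:gram}):} The formula for the density of $U_{(k)}$ gives
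\[
w_r(k)=\int_0^1r(1-u)^{r-1}\,\Prb\big(\mathrm{Bin}(T-1,u)=k-1\big)\,du.
\]
So $w_r$ is the law of $1+\mathrm{Bin}(T-1,V_r)$, where $V_r$ is the minimum of $r$ uniform variables. This law decreases stochastically with $r$. By definition, $w_r(k)$ is nonincreasing in $k$. Hence $w_r\cdot w_{r'}\ge\|w_r\|_2^2$.

Let $X$ have density $w_r(\lceil v\rceil)$ on $(0,T]$. Its mean is
\[
\nu=\frac12+\frac{T-1}{r+1}\le\frac{3T}{2\min\{r,T\}}.
\]
By Cauchy--Schwarz, $2\nu\le\E(3\nu-X)_+\le\|w_r\|_2\sqrt{9\nu^3}$. Thus $\|w_r\|_2^2\ge4/(9\nu)$, which proves \eqref{eq:gram}. \qed

\subsection{Proof of Theorem \ref{th:low}(b)}\label{pf:large}

Take $M=mC$ pairs and assign $C$ of them to each cache. In $y^\circ$, each cache stores $p^+$ for each of its own pairs. Let $r_i=K_i$, and let $\mu_{ip}=1/K_i$ if $p$ belongs to a neighbor of $i$, and $\mu_{ip}=0$ otherwise.

Since $\sum_fz^i_f(y)\le K_i$, we have $F(y)\le n/2=F(y^\circ)$ in both models. Moreover $\alpha_i^p=\mu_{ip}$, so $\alpha=\one$, and \eqref{eq:pair} gives $\sqrt{27}R_T^*\ge\Lambda$. Each $\alpha^p$ is supported on the users of one cache. Applying \eqref{eq:compare} to each $\alpha^p$ with $\theta=\gamma$, and summing over $p$, gives the other bound. \qed

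\subsection{Proof of Theorem \ref{th:low}(a): uncoded caching}

Fix a set $\mathcal L$ of $2K$ files. Let $k_i(y)\le K_i$ be the number of distinct files of $\mathcal L$ available to user $i$. Choose $y^\circ\in\Y$ to maximize $\sum_ik_i(y)/K_i$, and put $k_i=k_i(y^\circ)$ and $\lambda_i=1-k_i/K_i\in[0,1]$.

For comparison, fill every storage position with an independent uniform file of $\mathcal L$, discarding repeats within a cache. In this configuration $y$, the deficit $K_i-k_i(y)$ is at most the number of coinciding pairs among the $K_i$ draws that user $i$ reaches. That number has mean $\binom{K_i}2/(2K)\le K_i^2/(4K)$. By the choice of $y^\circ$, we get $\sum_i\lambda_i\le\frac14\sum_iK_i/K$. Thus $\|\lambda\|_*\le\Lambda/4$ by \eqref{eq:loss}.

Consider any partition of $\mathcal L$ into $M=K$ pairs. For each user, choose $r_i=K_i$ pairs that together contain all its $k_i$ available files. Set $\mu_{ip}=1/K_i$ on these pairs and $\mu_{ip}=0$ elsewhere. For every $y\in\Y$,
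\[
F(y)\le\sum_i\frac{k_i(y)}{2K_i}\le\sum_i\frac{k_i}{2K_i}=F(y^\circ).
\]
So \eqref{eq:pair} applies, and $K_i\alpha_i$ counts the pairs with exactly one file available to $i$. For a uniformly random partition,
\[
\E\alpha_i=\frac{k_i}{K_i}\cdot\frac{2K-k_i}{2K-1}\ge\frac{1-\lambda_i}2.
\]
Consequently
\[
\sqrt{27}\,R_T^*\ge\E\|\alpha\|_*\ge\|\E\alpha\|_*\ge\tfrac12\|\one-\lambda\|_*\ge\tfrac38\Lambda.
\]
Finally, $8\sqrt{27}/3<14$. \qed

\subsection{Proof of Theorem \ref{th:low}(a): coded caching}\label{pf:coded}

Fix $M=K$ pairs. We apply Lemma \ref{lem:pair} twice.

\paragraph{First construction:} Let $r_i=K$ and $\mu_{ip}=1/K$. Let every cache store a $1/\Delta$ fraction of every $p^+$. Then $z^i_{p^+}=K_i/K$, so each user attains its bound $\sum_fz^i_f=K_i$, and the configuration maximizes $F$. As $\alpha_i^p=K_i/K^2$, the lemma gives
\begin{equation}\label{eq:B}
\sqrt{27}\,R_T^*\ge B.
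\end{equation}

\paragraph{Second construction:} Let $s_0=1-\sqrt3/2>1/8$. For $s\ge0$, define
\[
\phi_0(s)=\tfrac34-(1-s)_+^2,\qquad
\phi=\max\{\phi_0,0\},\qquad
\omega(s)=(1-s)_+\one\{s>s_0\}.
\]
The function $\phi_0$ is continuously differentiable and is positive exactly when $s>s_0$. On $[0,1]$ it equals $s-(s-\frac12)^2$. We have
\begin{equation}\label{eq:phi}
\phi(s)\le s,\qquad\phi(\tfrac12)=\tfrac12,\qquad s\,\omega(s)\ge\phi(s)-\tfrac34s.
\end{equation}
In the last inequality, the difference of the two sides is $(1-s)/4$ on $(s_0,1)$, and the right side is nonpositive elsewhere.

Consider arrays $u^j_p\ge0$ with $\sum_pu^j_p\le C$ for every $j$, and write $s_{ip}(u)=\sum_{j\in\partial i}u^j_p$. Let $u^\circ$ maximize
\[
H(u)=\sum_{i,p}\phi(s_{ip}(u))/K_i
\]
over this compact convex set. Put $s_{ip}=s_{ip}(u^\circ)$ and $\lambda_i=1-\sum_p\phi(s_{ip})/K_i$. By \eqref{eq:phi}, $\lambda_i\ge0$.

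For comparison, let each cache place $2C$ tokens of mass $\frac12$ on independent uniform pairs. User $i$ sees $2K_i$ tokens. Each shares its pair with another of these tokens with probability at most $2K_i/K$, and otherwise contributes $\phi(\frac12)=\frac12$. So this random array has $\E H\ge\sum_i(1-2K_i/K)$. Hence $\sum_i\lambda_i\le2\sum_iK_i/K$, and \eqref{eq:loss} gives $\|\lambda\|_*\le2B$.

Now set
\[
\mu_{ip}=\frac{\omega(s_{ip})}{8K_i},\qquad r_i=\min\{8K_i,K\},\qquad
(y^\circ)^j_{p^+}=\min\{1,(u^\circ)^j_p\},
\]
with all other entries of $y^\circ$ equal to zero. Since $\sum_ps_{ip}\le K_i$ and $s_0>1/8$, at most $r_i$ of the numbers $\mu_{ip}$ are nonzero. Also $\mu_{ip}\le1/r_i$ and $r_i\ge K_i$.

We check that $y^\circ$ maximizes $F$. The differentiable function
\[
u\mapsto\sum_{(i,p):\,s_{ip}>s_0}\phi_0(s_{ip}(u))/K_i
\]
is at most $H$ and equals $H$ at $u^\circ$. So $u^\circ$ maximizes it. As the domain is convex, $u^\circ$ also maximizes its linearization at $u^\circ$, which is $16\sum_{i,p}\mu_{ip}s_{ip}(u)$ plus a constant. Given $y\in\Y$, the array $u^j_p=y^j_{p^+}+y^j_{p^-}$ is feasible. Therefore
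\[
2F(y)\le\sum_{i,p}\mu_{ip}s_{ip}(u)\le\sum_{i,p}\mu_{ip}s_{ip}=2F(y^\circ).
\]
The equality holds because $\mu_{ip}>0$ implies $s_{ip}<1$, and then $z^i_{p^+}(y^\circ)=s_{ip}$.

For the same reason, $\alpha_i=\sum_p\mu_{ip}s_{ip}$. By \eqref{eq:phi}, $8\alpha_i\ge\frac14-\lambda_i$. Combining this with \eqref{eq:pair} and \eqref{eq:B},
\[
\tfrac14\Lambda\le8\|\alpha\|_*+\|\lambda\|_*\le8\|\alpha\|_*+2B\le10\sqrt{27}\,R_T^*.
\]
Finally, $40\sqrt{27}<208$. \qed

\subsection{Proof of Theorem \ref{th:sym}}\label{pf:sym}

We use a theorem of Rakhlin, Sridharan and Tewari \cite{rst}: the minimax regret of a randomized learner is at most twice the unnormalized sequential Rademacher complexity of the payoff class. It applies here because $\Y$ is compact, the request set is finite, and $q$ is continuous. Explicitly, let $\epsilon_1,\dots,\epsilon_T$ be independent uniform signs, generating the filtration $(\F_t)$. Then
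\begin{equation}\label{eq:rst}
R_T^*\le2\sup_{(x_t)}\E\max_{y\in\Y}\sum_{t=1}^T\epsilon_tq(x_t,y),
\end{equation}
where the supremum is over request processes with $x_t$ measurable with respect to $\F_{t-1}$.

Throughout this subsection, norms and inner products on $\mathbb R^\J$ refer to the \emph{uniform probability measure} on $\J$. For $h\in\mathbb R^\J$, let $\bar h$ be its mean, and put
\[
h[i]=\sum_{j\in\partial i}h_j,\qquad Q_h[i]=\sum_{j,j'\in\partial i,\ j\ne j'}h_jh_{j'}.
\]
Let $\Av_D$ denote the average over users of degree $D$. By symmetry, the neighborhood of a random such user contains a given cache with probability $D/m$. It contains any two given caches with a common probability, which is at most $(D/m)^2$. Expanding the sums gives
\begin{equation}\label{eq:moments}
\Av_Dh[i]^2\le D\|h\|_2^2\ \text{ if }\bar h=0,
\qquad
\Av_DQ_h[i]\le(D\bar h)^2\ \text{ if }h\ge0.
\end{equation}
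For $0\le h\le1$ we also have
\begin{equation}\label{eq:excess}
(h[i]-1)_+\le\tfrac12Q_h[i],\qquad(h[i]-1)_+^2\le Q_h[i].
\end{equation}
The first follows from $1\ge1-\prod_{j\in\partial i}(1-h_j)\ge h[i]-\frac12Q_h[i]$. The second follows from $Q_h[i]\ge h[i]^2-h[i]$.

\begin{lemma}[Sparse and diffuse parts]\label{lem:split}
Let $x_i\in\{0,1\}$ be given for the users of degree $D$, and let $\tau=\Av_Dx_i$. There are $b,s\in\mathbb R^\J$ such that
\[
\Av_D\big(x_i(h[i]-D\bar h)\big)=D\langle b+s,h\rangle\quad\text{for all }h,
\]
and $0\le b\le1$, $\ \|b\|_1\le3\tau/(2D)$, $\ \|s\|_4^2\le2\tau/\sqrt D$.
\end{lemma}

\begin{proof}
We may assume $\tau>0$. Let $a_j\in[0,1]$ be the average of $x_i$ over the degree-$D$ users of cache $j$. Then $\Av_D(x_ih[i])=D\langle a,h\rangle$ and $\bar a=\tau$. Taking $h=a-\tau$ and using \eqref{eq:moments}, we get $D\|h\|_2^2\le\sqrt{\tau D}\,\|h\|_2$. Thus $\|a-\tau\|_2^2\le\tau/D$.

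For $0\le h\le1$, \eqref{eq:moments} and \eqref{eq:excess} give
\begin{equation}\label{eq:test}
D\langle a,h\rangle\le\tau+\tfrac12(D\bar h)^2.
\end{equation}
Let $S=\{j:a_j>2\sqrt\tau\}$ and $\beta=D|S|/m$. If $\beta>\sqrt\tau$, then $h=(\sqrt\tau/\beta)\one_S$ in \eqref{eq:test} would give $2\tau\le3\tau/2$. So $\beta\le\sqrt\tau$, and $h=\one_S$ gives $\|a\one_S\|_1\le3\tau/(2D)$.

Take $b=(a-\tau)\one_S$ and $s=(a-\tau)\one_{\J\setminus S}$. The identity and the bounds on $b$ follow. Finally, $\|s\|_4^2\le\|s\|_\infty\|s\|_2\le2\sqrt\tau\sqrt{\tau/D}$.
\end{proof}

\begin{lemma}[Almost orthogonality]\label{lem:mart}
Let $Y\in[0,1]^\J$ and $\rho\in\{0\}\cup\{2^{-k}:k\ge0\}$ be $\F_T$-measurable, with $\bar Y\le\rho$. Put $Y_t^k=\E[Y\one\{\rho=2^{-k}\}\mid\F_t]$ and $V_t^k=Y_t^k-Y_{t-1}^k$. Then, with absolute values taken coordinatewise,
\[
\E\sum_{t=1}^T\Big\|\sum_k|V_t^k|\Big\|_2^2\le35\,\E\rho.
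\]
\end{lemma}

\begin{proof}
Let $\beta_k=2^{-k}\Prb(\rho=2^{-k})$, so that $\sum_k\beta_k=\E\rho$. Orthogonality of martingale increments gives $\E\sum_t\|V_t^k\|_2^2\le\beta_k$.

Fix $k$ and $l=k+r$ with $r\ge1$, and put $\theta=2^{-r/2}$. Let $\sigma$ be the first $t\in\{0,\dots,T\}$ with $\Prb(\rho=2^{-k}\mid\F_t)>\theta$, or $\infty$ if there is none. By Doob's inequality, $\Prb(\sigma\le T)\le2^k\beta_k/\theta$.

For $1\le t<\sigma$, all coordinates of $Y_{t-1}^k$ and $Y_t^k$ lie in $[0,\theta]$. Let $\psi(v)=v^2$ on $[0,\theta]$ and $\psi(v)=2\theta v-\theta^2$ for $v>\theta$. This function is convex and differentiable. Coordinatewise, the expression
\[
\psi(Y_t^k)-\psi(Y_{t-1}^k)-\psi'(Y_{t-1}^k)V_t^k
\]
is always nonnegative, and it equals $(V_t^k)^2$ when $t<\sigma$. Sum over all $1\le t\le T$, average over $\J$, and take expectations. Since $0\le\psi(v)\le2\theta v$,
\[
\E\sum_{t<\sigma}\|V_t^k\|_2^2\le2\theta\beta_k.
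\]

Next, $Y_t^l\in[0,1]^\J$ always has mean at most $2^{-l}$, so $\|Y_t^l\|_2^2\le2^{-l}$. By nonnegativity, each increment has $\|V_t^l\|_2^2\le2\cdot2^{-l}$. Conditionally on $\F_\sigma$, the increments after $\sigma$ have total expected squared norm at most $2^{-l}$. Hence
\[
\E\sum_{t\ge\sigma}\|V_t^l\|_2^2\le3\cdot2^{-l}\,\Prb(\sigma\le T)\le3\theta\beta_k.
\]

Applying Cauchy--Schwarz separately to $t<\sigma$ and $t\ge\sigma$ gives
\[
\E\sum_t\langle|V_t^k|,|V_t^{k+r}|\rangle\le2^{-r/4}\big(\sqrt{2\beta_k\beta_{k+r}}+\sqrt3\,\beta_k\big).
\]
Expand the square in the statement and use $\sum_k\sqrt{\beta_k\beta_{k+r}}\le\E\rho$. The resulting coefficient of $\E\rho$ is at most $1+2(\sqrt2+\sqrt3)/(2^{1/4}-1)<35$.
\end{proof}

\paragraph{Decomposing the reward:} Fix a request process in \eqref{eq:rst}, and let $y$ be a maximizer, chosen as a function of the signs. If $n_>$ users have $K_i>T$, they contribute at most $n_>T\le\Lambda$ to the expectation. From now on, $D$ and $D'$ range over the user degrees that are at most $T/C$. Let $n_D$ be the number of users of degree $D$, and put
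\[
\Gamma=\sum_{D,D'}n_Dn_{D'}\min\{D,D'\},\qquad\text{so that}\qquad CT\,\Gamma\le\Lambda^2.
\]

Write $y_f=(y_f^j)_{j\in\J}$. Let $\rho_f$ be $\bar y_f$ rounded up to a power of two, with $\rho_f=0$ if $y_f=0$. The capacity constraints give $\sum_f\rho_f\le2C$. For a user $i$ of degree $D$, define $e_f^i$ by
\[
z_f^i(y)=\one\{D\rho_f\le1\}\big(y_f[i]-D\bar y_f\big)+e_f^i.
\]
If $D\rho_f>1$, then $e_f^i\in[0,1]$. Otherwise $e_f^i=D\bar y_f-(y_f[i]-1)_+$ is a difference of two nonnegative numbers. By \eqref{eq:moments} and \eqref{eq:excess}, in both cases
\begin{equation}\label{eq:error}
\Av_D(e_f^i)^2\le2\min\{1,D\rho_f\}^2.
\end{equation}

Apply Lemma \ref{lem:split} to the requests $x_{tf}^i$ of the degree-$D$ users. We obtain $\F_{t-1}$-measurable $\tau_{tDf}$, $b_{tDf}$ and $s_{tDf}$, with $\sum_f\tau_{tDf}\le1$. Put $W_f^i=\sum_t\epsilon_tx_{tf}^i$ and $M_{Df}=\sum_t\epsilon_ts_{tDf}$. The contribution of the users under consideration is $E_1+E_2+E_3$, where
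\begin{align*}
E_1&=\sum_Dn_D\,\E\Av_D\sum_fW_f^ie_f^i,\\
E_2&=\sum_Dn_DD\,\E\sum_f\one\{D\rho_f\le1\}\langle M_{Df},y_f\rangle,\\
E_3&=\sum_Dn_DD\,\E\sum_{f,t}\one\{D\rho_f\le1\}\,\epsilon_t\langle b_{tDf},y_f\rangle.
\end{align*}

\paragraph{Summing over scales:} Let $g(v)=\min\{\sqrt v,1/v\}$, with $g(0)=0$, and let $\xi(v)=\E\sum_f\rho_fg(v\rho_f)$. Summing two geometric series shows that $\sum_{\ell\ge0}g(2^\ell\rho)\le6$ for every $\rho\ge0$. Thus $\sum_\ell\xi(2^\ell)\le12C$.

For $2^\ell\le D<2^{\ell+1}$ we have $\xi(D)\le\sqrt2\,\xi(2^\ell)$. Let $S_\ell$ be the sum of $n_D\sqrt D$ over this range. Within one range, $\sqrt{DD'}\le\sqrt2\min\{D,D'\}$, so $\sum_\ell S_\ell^2\le\sqrt2\,\Gamma$. Cauchy--Schwarz now gives
\begin{equation}\label{eq:scales}
\sum_Dn_D\sqrt{D\,\xi(D)}\le\sqrt{24C\,\Gamma}.
\end{equation}

\paragraph{Bounding $E_1$:} For every user, $\E\sum_f(W_f^i)^2\le T$. Since $\min\{1,v\}^2\le vg(v)$, \eqref{eq:error} gives $\E\Av_D\sum_f(e_f^i)^2\le2D\xi(D)$. By Cauchy--Schwarz and \eqref{eq:scales},
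\[
E_1\le\sum_Dn_D\sqrt{2TD\,\xi(D)}\le\sqrt{48}\,\Lambda.
\]

\paragraph{Bounding $E_2$:} Expanding fourth powers shows that, for all $v,w\in\mathbb R^\J$,
\[
\tfrac12\big(\|v+w\|_4^2+\|v-w\|_4^2\big)
\le\big(\|v\|_4^4+6\|v\|_4^2\|w\|_4^2+\|w\|_4^4\big)^{1/2}
\le\|v\|_4^2+3\|w\|_4^2.
\]
Applying this once per slot gives
\[
\E\sum_f\|M_{Df}\|_4^2\le3\,\E\sum_{t,f}\|s_{tDf}\|_4^2\le6T/\sqrt D.
\]
H\"older's inequality gives $\langle M_{Df},y_f\rangle\le\|M_{Df}\|_4\,\rho_f^{3/4}$. Also $\E\sum_f\one\{D\rho_f\le1\}\rho_f^{3/2}\le\xi(D)/\sqrt D$. By Cauchy--Schwarz and \eqref{eq:scales},
\[
E_2\le\sum_Dn_D\sqrt{6TD\,\xi(D)}\le12\Lambda.
\]

\paragraph{Bounding $E_3$:} Let $V_{tf}^k$ be the increments from Lemma \ref{lem:mart} for $(Y,\rho)=(y_f,\rho_f)$. Since $b_{tDf}$ is nonnegative and $\F_{t-1}$-measurable,
\[
\E\big[\epsilon_t\langle b_{tDf},y_f\rangle\one\{\rho_f=2^{-k}\}\big]
=\E\big[\epsilon_t\langle b_{tDf},V_{tf}^k\rangle\big]
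\le\E\langle b_{tDf},|V_{tf}^k|\rangle.
\]
In $E_3$ these terms occur for $2^k\ge D$. The upper bounds are nonnegative, so we may sum them over all $k$. With $G_{tf}=\sum_Dn_DD\,b_{tDf}$, this gives
\[
E_3\le\E\sum_{t,f}\Big\langle G_{tf},\sum_k|V_{tf}^k|\Big\rangle.
\]
For $D\le D'$, we have $\sum_f\langle b_{tDf},b_{tD'f}\rangle\le\sum_f\|b_{tD'f}\|_1\le3/(2D')$. Hence $\sum_f\|G_{tf}\|_2^2\le\frac32\Gamma$ for every $t$. By Cauchy--Schwarz and Lemma \ref{lem:mart},
\[
E_3\le\sqrt{\tfrac32T\,\Gamma}\,\sqrt{35\cdot2C}\le\sqrt{105}\,\Lambda.
\]
Substituting into \eqref{eq:rst}, we conclude that
\[
R_T^*\le2\big(1+\sqrt{48}+12+\sqrt{105}\big)\Lambda\le61\Lambda.\qquad\qed
\]

\begin{thebibliography}{99}
\bibitem{femto} K.~Shanmugam, N.~Golrezaei, A.~G.~Dimakis, A.~F.~Molisch and G.~Caire. FemtoCaching: Wireless content delivery through distributed caching helpers. \emph{IEEE Trans.\ Inf.\ Theory} 59, 2013.
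\bibitem{paschos} G.~S.~Paschos, A.~Destounis, L.~Vigneri and G.~Iosifidis. Learning to cache with no regrets. \emph{IEEE INFOCOM}, 2019. arXiv:1904.09849.
\bibitem{bbs} R.~Bhattacharjee, S.~Banerjee and A.~Sinha. Fundamental limits on the regret of online network-caching. \emph{Proc.\ ACM Meas.\ Anal.\ Comput.\ Syst.} 4, 2020. arXiv:2003.14085.
\bibitem{salem} T.~Si Salem, G.~Neglia and S.~Ioannidis. No-regret caching via online mirror descent. arXiv:2101.12588, 2021.
\bibitem{lead} D.~Paria and A.~Sinha. LeadCache: Regret-optimal caching in networks. \emph{NeurIPS}, 2021. arXiv:2009.08228.
\bibitem{mhaisen} N.~Mhaisen, A.~Sinha, G.~Paschos and G.~Iosifidis. Optimistic no-regret algorithms for discrete caching. arXiv:2208.06414, 2022.
\bibitem{subm} T.~Si Salem, G.~\"Ozcan, I.~Nikolaou, E.~Terzi and S.~Ioannidis. Online submodular maximization via online convex optimization. arXiv:2309.04339, 2023.
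\bibitem{zinkevich} M.~Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. \emph{ICML}, 2003.
\bibitem{broder} A.~Z.~Broder. On the resemblance and containment of documents. \emph{Compression and Complexity of Sequences}, 1997.
\bibitem{rst} A.~Rakhlin, K.~Sridharan and A.~Tewari. Online learning via sequential complexities. \emph{J.\ Mach.\ Learn.\ Res.} 16, 2015. arXiv:1006.1138.
\bibitem{szarek} S.~J.~Szarek. On the best constants in the Khinchin inequality. \emph{Studia Math.} 58, 1976.
\end{thebibliography}

\end{document}
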